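\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\BB{{\mathcal B}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\sm{\smallsetminus}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Haefliger structures and open books]{Codimension-one Haefliger structures and open books in dimensions 3, 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laudenbach and Meigniez showed that a $\Ga_1$-structure on a closed 3-manifold is homotopic to a foliation carried by some open book, possibly twisted, as soon as its normal bundle embeds into the tangent bundle. We extend this to all co-orientable structures of class $C^r$, $r\ne2$, on all closed 5-manifolds and on those closed 4-manifolds which have an open book foliation. In dimension 3 we show that the book can be prescribed, in every class $C^r$. On an orientable 3-manifold and for $r\ge2$, a book, twisted or not, carries all the homotopy classes with its normal bundle if and only if its pages have genus at least two.
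\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The regularization theorem of F. Laudenbach and G. Meigniez \cite[Theorem 1.1]{LM} provides open book models for the Haefliger structures of codimension one. It is confined to dimension 3, and its open book is built out of the given structure. We improve it in both respects. Throughout, $r$ is a positive integer or $\infty$, and $M$ is a closed connected smooth manifold, orientable or not.

\begin{thm}\label{five}
Let $\xi$ be a co-orientable $\Ga_1^r$-structure on $M$, with $r\ne2$.
\begin{enumerate}
\item If $\dim M=5$, then $\xi$ is $C^r$-homotopic to a foliation carried by an open book.
\item If $\dim M=4$, the same holds if and only if $M$ has an open book whose binding consists of tori and Klein bottles.
\end{enumerate}
\end{thm}

\begin{thm}\label{three}
Let $\dim M=3$ and let $\BB$ be an open book or a twisted open book on $M$. If $\BB$ is large, then for every $r$, every $\Ga_1^r$-structure with normal bundle $\nu(\BB)$ is $C^r$-homotopic to a foliation carried by $\BB$. If $M$ is orientable and $r\ge2$, only the large books have this property.
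\end{thm}

Here $\BB$ is called \emph{large} if a page $P$ (in the twisted case, the exceptional page along which suspensions are inserted) contains a one-holed torus which is two-sided in $M$ and whose complement in $P$ is not planar. When $M$ is orientable, a non-exceptional page of a twisted book is the orientation cover of $P$. So, on an orientable manifold, \emph{a book is large exactly when its non-exceptional pages have genus at least two}.

We recall the vocabulary. A $\Ga_1^r$-structure is a line bundle, its \emph{normal bundle}, with a germ along the zero section of a $C^r$ foliation of codimension one transverse to the fibres. A \emph{homotopy} is such a structure on $M\times[0,1]$. An \emph{open book} $\BB=(B,p)$ consists of a closed submanifold $B$ of codimension 2, the \emph{binding}, and a submersion $p:M\sm B\to S^1=\R/2\pi\Z$ which equals $\arg z$ on a tubular neighborhood $B\times D^2$, $z\in D^2\subset\CC$. The fibres of $p$ are the \emph{pages}. Twisted open books occur here in dimension 3 only, where bindings are non-empty; we refer to \cite[section 3]{LM} for them.

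The models are the following. We call $\BB$ a \emph{Lawson book} when a submersion $\phi:B\to S^1$ is also given; in dimension 3 this is no restriction. Foliate $S^1\times D^2$ by a Reeb component for $|z|\le\frac13$, by tori for $\frac13\le|z|\le\frac23$, and further out by the annuli $\arg z=const$, made to spiral towards these tori. Pulling this back by $\phi\times id$ and extending it by the pages, one gets the \emph{open book foliation} $\FF_\BB$. This is H. B. Lawson's construction \cite{La}, with the thick Reeb components of \cite{LM}.

Set $I=[-1,1]$. Let $K$ be a compact domain of a page, away from the spirals, and let $K\times I$ be a thickening of $K$ on which $\FF_\BB$ is horizontal. A \emph{suspension} on $K\times I$ is a foliation which is transverse to the intervals and horizontal near the boundary. Inserting a suspension of holonomy $\vp$ turns $\FF_\BB$ into a foliation $\FF_{\BB,\vp}$, said to be \emph{carried by $\BB$}. Along an exceptional page one uses a twisted $I$-bundle instead of $K\times I$. In dimension 3 these are the models of \cite{LM}.

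\medskip
Regularization without models is due to W. Thurston \cite{Th76} in all dimensions, and G. Meigniez \cite{Me1} obtained minimal foliations in dimensions at least 4. Neither construction gives open book models. Lawson books were found on the odd spheres by Lawson, A. Durfee and I. Tamura \cite{La,Du,Ta}, and on simply connected 5-manifolds by N. A'Campo \cite{AC}. We have not found a general existence theorem in the literature, and we prove one on the way.

\begin{thm}\label{odd}
Let $\dim M\ge5$ be odd. Then $M$ has a Lawson book. Moreover, let $\xi$ be a co-orientable $\Ga_1^r$-structure, $r\neq2$, which is null-homotopic on the complement of a closed submanifold of codimension 2 with trivial normal bundle. Then $\xi$ is homotopic to a foliation carried by an open book.
\end{thm}

This covers all the structures on the odd spheres when $r\ne2$. For $r=1$ it covers all the co-orientable structures on $M$, since these are null-homotopic by T. Tsuboi's theorem \cite{Ts}.

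Theorem \ref{three} contains the theorem of \cite{LM}. Indeed, by \cite[Theorem 1.2]{LM}, every line subbundle $\nu$ of the tangent bundle is the normal bundle of some book, and a connected sum with the book of a fibred knot of genus two makes it large. Thus \emph{a single book serves for all the structures with normal bundle $\nu$}. If $M$ is orientable and $\nu$ is trivial, one may start from a book with planar pages \cite[10.K]{Ro}, and so reach the optimal genus, two.

Unlike \cite{LM}, we use Mather's homology isomorphism. Above dimension 3 we treat neither twisted normal bundles nor the class $C^2$. We do not decide whether theorem \ref{five} (1) extends to the odd dimensions beyond 5; remark \ref{cup} gives a necessary condition which appears there.

\medskip
Here is the plan. Section \ref{mather} translates suspensions into homotopy theory. Theorem \ref{three} is proved in section \ref{unwrap}. Lawson books are constructed in section \ref{lawson}. In section \ref{periodic} we realize every structure which is concentrated near a \emph{periodic section}, and we deduce theorem \ref{odd}. In section \ref{last} we find such sections in dimensions 4 and 5.

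\section{Suspensions and Mather's map}\label{mather}

Let $G$ be the discrete group of the $C^r$ diffeomorphisms of $I$ which are the identity near $\partial I$, and let $G'$ be its commutator subgroup. Let $X$ be Haefliger's classifying space for co-oriented $\Ga^r_1$-structures, and $\Om$ its loop space. The structures with a given normal bundle are classified by the sections of a fibration with fibre $X$ \cite{Ha}.

A structure defined by a real function $g$ has a canonical null-homotopy, defined by the functions $sg$, $0\le s\le1$. Hence a co-oriented structure on $K\times I$ which is horizontal near $K\times\partial I$ is classified by a map $K\to\Om$. When the structure is a foliation transverse to the intervals, this map is $m\circ\vp$, where $\vp:K\to BG$ is the holonomy and $m:BG\to\Om$ is \emph{Mather's map}. The suspensions correspond to the maps $\vp:(K,\partial K)\to(BG,*)$. We use three classical facts; see also \cite[section 2]{Na}.
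\begin{itemize}
\item The space $X$ is simply connected \cite{Ha}.
\item The map $m$ is an isomorphism in integral homology \cite{Ma1}. In particular $\pi_2X=\pi_1\Om=G/G'$.
\item The group $G'$ is simple and non-abelian \cite{Ep}. For $r\ne2$ one has $G=G'$ \cite{Ma2,Th74}, so that $X$ is then 2-connected.
\end{itemize}
By conjugation, every class in $G/G'$ has a representative supported in any given open subinterval.

\begin{lemma}\label{cover}
The lift $BG'\to\widetilde\Om$ of $m$ to the universal cover of $\Om$ is a homology isomorphism.
\end{lemma}

\begin{proof}
Compare the fibrations $BG\to B(G/G')$ and $\Om\to B(G/G')$. The group $G/G'$ acts trivially on $H_*(\widetilde\Om)$, since $\Om$ is a loop space. It also acts trivially on $H_*(G')$. Indeed, let $g\in G$ and a cycle of $G'$ be supported in a compact interval $J\subset\Int I$, and let $k\in G$ move $J$ off itself. Then $g$ acts on the cycle as the element $gkg^{-1}k^{-1}$ of $G'$ does. Zeeman's comparison theorem gives the result.
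\end{proof}

Let $S_g$ be the orientable surface of genus $g$ with one boundary circle, viewed as the boundary connected sum of a disk $D$ with a surface of genus $g$.

\begin{lemma}\label{stable}
Let $\eta$ be a co-oriented structure on $D\times I$ which is a foliation transverse to the intervals near $\partial D\times I$, and which is horizontal near $D\times\partial I$ and over the attaching arc. Extend it horizontally to $S_g\times I$. For some $g$, this extension is homotopic, relative to the boundary, to a foliation transverse to the intervals.
\end{lemma}

\begin{proof}
The classifying map $f:D\to\Om$ extends the loop $m(d)$, where $d$ is the holonomy along $\partial D$. So $d\in G'$. As $G'$ is perfect, the loop $d$ extends to a map $\psi:S_g\to BG'$ for some $g$. Extend $f$ to $S_g$ by a constant, and lift $f$ and $m\psi$ to $\widetilde\Om$. The only obstruction to a homotopy between them, relative to $\partial S_g$, lies in $\pi_2\widetilde\Om=H_2(G')$. Represent it by a map from a closed connected oriented surface to $BG'$. The connected sum of $\psi$ with this map, suitably oriented, has no obstruction.
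\end{proof}

Let $K\subset M$ be a compact co-oriented hypersurface, and $f:(K,\partial K)\to(\Om,*)$ a map. We write $[K,f]$ for the class of the map $M\to X$ which is adjoint to $f$ on a thickening $K\times I$ and constant elsewhere. By homotopy extension, every co-oriented structure which is null-homotopic on $M\sm K$ has this form. The next lemma is the argument of \cite[section 5]{LM}, which is valid in any dimension.

\begin{lemma}\label{class}
Let $\BB$ be a Lawson book and $\vp$ the holonomy of a suspension along a domain $K$ of a page. The class of $\FF_{\BB,\vp}$ is $[K,m\vp]$.
\end{lemma}

\begin{proof}
For $|z|\le\frac12$, the foliation $\FF_\BB$ is the pullback by $(\phi,\frac19-|z|^2)$ of a foliation of $S^1\times\R$ which is horizontal at negative heights. Deform $\frac19-|z|^2$ into a negative function of $z$, without changing it near $|z|=\frac12$. After this homotopy, $\FF_\BB$ is the pullback of a structure on $D^2$ by the map $M\to D^2$ which equals $z$ on $B\times D^2$ and $e^{ip}$ elsewhere. This map projects $K\times I$ onto an arc of $\partial D^2$. Retract the disk onto that arc. We obtain a homotopy, stationary on $K\times I$, from $\FF_\BB$ to a structure defined by a real function. Now insert the suspension, and apply the canonical null-homotopy outside $K\times I$.
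\end{proof}

\begin{remark}\label{cup}
So the classifying map of $\FF_{\BB,\vp}$ factors through the topological suspension of $K/\partial K$. For $r\ge2$, its Godbillon--Vey class therefore satisfies $gv\smile gv=0$ in $H^6(M;\R\otimes_\Z\R)$. If theorem \ref{five} (1) held in dimension 7, one could apply it to the products of 6-manifolds with $S^1$, and S. Morita's discontinuous invariant of degree 6 \cite{Mo} would vanish identically.
\end{remark}

\section{Unwrapping a page in dimension 3}\label{unwrap}

Lemma \ref{stable} gives no control on the genus, whereas the genus of our page is fixed. We first insert a suspension whose leaves have infinite genus, and then apply the lemma along these leaves. This is a geometric form of the displacement trick by which D. Burago, S. Ivanov and L. Polterovich bound commutator lengths \cite{BIP}.

\begin{prop}\label{surface}
Let $K$ be a compact connected surface with boundary, $N\to K$ an $I$-bundle with group $\{\pm1\}$, and $\HH$ its horizontal foliation. Assume that $N$ is trivial over a one-holed torus $T\subset\Int K$ and that $K\sm T$ is not planar. Let $\eta$ be a $\Ga_1^r$-structure on $N$ with the same normal bundle as $\HH$, and equal to $\HH$ near $\partial N$. Then $\eta$ is homotopic to a suspension, relative to $\partial N$.
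\end{prop}

\begin{proof}
\emph{First step: over the complement of a disk.} Fix $x_0\in\partial T$. Choose a graph whose complement is an open disk, made of $\partial K$, of one arc from $x_0$ to each boundary circle, and of loops at $x_0$. We require that two of the loops, $a$ and $b$, form a standard basis of $T$, and that the other edges lie outside $T$. Let $D$ be a disk disjoint from $T$ and from the graph. Then $K^*=K\sm\Int D$ retracts by deformation onto the graph.

Since $\pi_1X=0$, we may assume that $\eta=\HH$ over $x_0$. Each edge which is not in $\partial K$ then receives from $\eta$ a class in $\pi_1\Om=G/G'$. Set $J=[-\frac18,\frac18]$. Choose $\lambda\in G$ with support in $(-\frac14,\frac12)$ and with $\lambda(J)\subset(\frac14,\frac12)$. The intervals $\lambda^k(J)$, $k\ge1$, are pairwise disjoint and lie in $(\frac14,\frac12)$. Represent the classes of the edges as follows:
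\begin{itemize}
\item that of $a$ by $\lambda\alpha$, with $\alpha$ supported in $(\frac12,\frac34)$;
\item that of $b$ by an element $\beta$ supported in $(\frac34,1)$;
\item the others by elements supported in $\Int J$.
\end{itemize}
Let $\GG$ be a foliation over $K^*$, transverse to the fibres and horizontal near $\partial N$, with these holonomies. Since $\lambda\alpha$ and $\beta$ commute, we can choose it with two more properties.
\begin{itemize}
\item Over $K^*\sm T$ it is horizontal where $|t|\ge\frac18$, $t$ being the fibre coordinate. It is horizontal at all heights near $\partial T$ and over a band joining $\partial T$ to $\partial D$.
\item Over $T$ and for $|t|\le\frac12$, it is obtained from $\HH$ by cutting over a simple closed curve $c$ parallel to $b$ and regluing by $\lambda$.
\end{itemize}
After a homotopy relative to $\partial N$, we have $\eta=\GG$ over $K^*$. Extend $\GG$ horizontally to the two cells of $D\times(I\sm\Int J)$. Each of them collapses from its face in $D\times\partial J$. So, after a further homotopy, $\eta=\GG$ everywhere outside $D\times J$.

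\emph{Second step: filling the hole.} For $\frac14<s<\frac12$, take the leaf of $\HH$ over $K^*$ which contains $T\times\{s\}$, and cut it along $c\times\{s\}$. The resulting connected surface $L(s)$ is not planar: it contains a copy of $K^*\sm T$ if $N$ is trivial, and it contains $T\times\{-s\}$ otherwise. It lies in a leaf of $\GG$, in which it is glued to $L(\lambda(s))$ along a copy of $c$.

Thus, for $t\in J$, the leaf of $\GG$ through $(T\sm c)\times\{t\}$ continues with the infinite chain
$$L(\lambda(t))\cup L(\lambda^2(t))\cup L(\lambda^3(t))\cup\cdots.$$
The intervals $J$ and $\pm\lambda^k(J)$, $k\ge1$, are disjoint. Hence these chains are embedded and form a product family parametrized by $J$. A chain of non-planar surfaces contains one-holed orientable surfaces of every genus. Join one of them to $D$ by a band, which runs through $T\sm c$ and through the band of the first step.

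For any $g$, this gives an embedding $S_g\times J\subset\Int N$ which takes intervals into fibres, which contains $D\times J$, and on which $\eta$ is horizontal outside $D\times J$. The structure on $D\times J$ does not depend on $g$. By lemma \ref{stable}, for a suitable $g$, a homotopy supported in $S_g\times J$ makes $\eta$ a foliation transverse to the fibres.
\end{proof}

\begin{proof}[Proof of theorem \ref{three}]
Let $\BB$ be large. Let $K$ be the page $P$ minus a collar of the binding, and $N$ a foliated thickening of $K$. The complement of $N$ is a handlebody, namely a regular neighborhood of the opposite page, or of the other exceptional page. As $X$ is simply connected, any structure with normal bundle $\nu(\BB)$ is homotopic to one which equals $\FF_\BB$ near that handlebody. Proposition \ref{surface} gives the first assertion.

Now let $M$ be orientable, $r\ge2$, and assume that $\BB$ is not large. Let $\widehat M$ be the co-orientation cover in the twisted case, and $M$ itself otherwise. The book lifts to an ordinary book on $\widehat M$ with orientable pages of genus at most one. A foliation carried by $\BB$ lifts to a foliation $\widehat\FF$ carried by this book, and we may take the domain of its suspension to be a whole page minus a collar. The holonomy group of the suspension is abelian, since the boundary loops have trivial holonomy.

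It follows that no leaf of $\widehat\FF$ is resilient. This is clear for the leaves which miss the suspension. The others leave it only along half-cylinders which never come back. If one of them were resilient, there would be holonomies $g,h$ and a point $x=g(x)$ such that $h(x)\ne x$ and $g^kh(x)\to x$. But $gh(x)=hg(x)=h(x)$. By G. Duminy's theorem \cite[chapter 7]{CaCo}, a $C^2$ foliation of codimension one on a closed manifold without resilient leaves has zero Godbillon--Vey class. So $gv(\widehat\FF)=0$.

On the other hand, $\pi_3X$ contains an element with Godbillon--Vey number $v\ne0$ \cite{Th72}. Modify $\FF_\BB$ in a ball by this element. The lift of the resulting structure to $\widehat M$ has Godbillon--Vey number $v$ or $2v$, because $gv$ does not depend on the co-orientation. This structure is not homotopic to a foliation carried by $\BB$.
\end{proof}

\section{Open books with fibred binding}\label{lawson}

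On a compact manifold with boundary, we require that the binding be interior and that $p$ be a submersion on the boundary too. Lawson books pull back under submersions. The normal form near the binding is automatic when $p$ is the argument of a complex function having $0$ as a regular value.

We shall use the following case of F. Quinn's relative theorem \cite[Theorem 1.1]{Qu}: \emph{if $W$ is a compact manifold of odd dimension at least 5, with possibly empty boundary, then every fibration $\partial W\to S^1$ extends to an open book on $W$.} Closed 3-manifolds have open books as well; see \cite[section 3]{LM}. These theorems say nothing about fibring the binding.

\begin{constr}\label{add}
Let $(B,p)$ be an open book in dimension $n$. An embedded closed transversal to the pages has a neighborhood which is the mapping torus of an isometry $\rho$ of $D^{n-1}$, either the identity or a reflection, and on which $p$ is a non-zero multiple of the circle coordinate $t$. Let $g:D^{n-1}\to\CC$ be $\rho$-invariant, equal to 1 near the boundary, and with $0$ as a regular value. Replace $p$ by $p+\arg g$ in this tube. The $t$-derivative is unchanged, so we get a new open book. Its binding is $B$ together with the mapping torus of $\rho$ on $g^{-1}(0)$, which fibres over the circle.
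\end{constr}

Let $(u,z)$ be the coordinates of $\CC^2$, and $S^3$ the unit sphere.

\begin{lemma}\label{model}
There are a Lawson book $\BB_3$ on $S^3$ and a Lawson book $\BB_5$ on $S^1\times\CC^2$, the latter with non-compact binding, such that:
\begin{enumerate}
\item on the solid torus $\{|u|\le2|z|\}\subset S^3$, the book $\BB_3$ has no binding and $p=\arg z$;
\item where $|(u,z)|\ge\frac12$, the book $\BB_5$ is the pullback of $\BB_3$ by the radial projection of $\CC^2\sm0$ onto $S^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from Lawson's book on $S^5$ \cite{La}. It is the Milnor fibration of $z_1^3+z_2^3+z_3^3$, whose binding is a circle bundle over a torus. Take a tube $D^4\times S^1$ around a meridian of the binding, with $p=t$. View $S^3\times[-1,1]$ as a round shell in $\Int D^4$, with last coordinate $s$, and set
$$g=uz+s^2$$
on it. For $s=\pm1$ the real part of $g$ is positive. So $g$ extends to $D^4$ without new zeros, with $g=1$ near $\partial D^4$. The value 0 is regular. The zero set is the double of the annulus $\{uz\le0\}\subset S^3$. It is a torus, in which the Hopf link $L=\{uz=0,\ s=0\}$ is a pair of parallel essential circles. Apply construction \ref{add}. We fibre the new component $g^{-1}(0)\times S^1$ of the binding by a fibration $\phi$ of its first factor, chosen to be submersive on $L$.

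On the 3-sphere $S=\{s=0,\ t=0\}$, the function $e^{it}g$ equals $uz$. Hence our Lawson book induces on $S$ a Lawson book $\BB_3$, whose underlying open book is that of the Hopf link. Near $S$, lift $\partial_s$ and $\partial_t$ through the submersion $(s,t)$ to vector fields which annihilate $p$, and which near $L$ annihilate $e^{it}g$ and an extension of $\phi$. Such lifts exist locally, hence globally by a partition of unity. Their flows give a tubular neighborhood $S\times D^2$ on which the Lawson book is pulled back from $\BB_3$.

A meridian of $L$ is an unknot of $S$ which $p$ maps diffeomorphically onto $S^1$. So, after reparametrizing $S$ by a diffeomorphism isotopic to the identity, the solid torus in (1) is a thin tube around this meridian and (1) holds.

Finally $S$ bounds a 4-ball, so it is unknotted in $S^5$. By uniqueness of tubular neighborhoods, there is a diffeomorphism $S^5\sm S\cong S^1\times\CC^2$ under which the projection onto $S$ is the radial one near infinity. A homothety gives (2).
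\end{proof}

\begin{prop}\label{product}
If $B$ is a closed manifold of odd dimension, then $B\times D^2$ has a Lawson book with $p=\arg z$ near the boundary.
\end{prop}

\begin{proof}
We argue by induction, the case $\dim B=1$ being clear. If $\dim B\ge3$, take an open book on $B$ and apply the induction hypothesis to the tube around its binding. This gives a Lawson book $(C,p_B,\phi)$ on $B$. Choose a smooth map $u:B\to D^2$ with argument $p_B$, such that $\{|u|<1\}$ is an open tubular neighborhood of $C$ with normal coordinate $u$. Extend $\phi$ to this neighborhood by projection.

On $\{|u|<1\}\times D^2$, pull back $\BB_5$ by the submersion $(\phi,u,z)$. On $\{|u|>\frac12\}\times D^2$, pull back $\BB_3$ by $(u,z)/|(u,z)|$. This map is a submersion, because $(\arg u,z/|u|)$ are coordinates on $S^3\sm\{u=0\}$. The two books agree on the overlap, by lemma \ref{model} (2). The boundary condition follows from (1).
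\end{proof}

Applying this to the binding given by Quinn's theorem, we get the following statement, which includes the first part of theorem \ref{odd}.

\begin{cor}\label{extend}
Let $W$ be a compact manifold of odd dimension at least 5. Every fibration $\partial W\to S^1$ extends to a Lawson book on $W$.
\end{cor}

\section{Periodic sections}\label{periodic}

From now on $r\neq2$, and $\xi$ is co-oriented.

\begin{defn}
Let $V\subset M$ be a compact domain, and $p:V\to S^1$ a fibration which presents $V$ as the mapping torus of a diffeomorphism $h$ of finite order. The fibre $K_0=p^{-1}(0)$ is called a \emph{periodic section}.
\end{defn}

\begin{prop}\label{realize}
Assume that $\xi$ is null-homotopic on the complement of a periodic section $K_0$, and that $p|\partial V$ extends to a Lawson book on $M\sm\Int V$. Then $\xi$ is homotopic to a foliation carried by an open book.
\end{prop}

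We have $\xi=[K_0,f]$ for some $f$, but in general $f$ does not lift to $BG$. We shall lift it outside a submanifold of codimension 2, which plays the role of Thurston's holes \cite{Th76} and of Meigniez's fissures \cite{Me2}. We obtain it from the 2-cell of Quillen's plus construction. The point is to make it invariant under $h$, so that the book can be changed along its orbit.

\begin{proof}
\emph{First step: a model in the solid torus.} On $S^1\times D^2$, start from $p=t$, add two binding circles by construction \ref{add}, and take the connected sum with the book of the trefoil knot. The page $p=0$ is now connected, orientable and of positive genus. Near the boundary it still agrees with the disk $D_0=\{0\}\times D^2$. Let $F$ be this page minus a collar of the binding. Fix a non-trivial commutator $\gamma\in G$, seen as a loop in $BG$. There is a map $\psi:F\to BG$ which equals $\gamma$ on $\partial D_0$ and sends the other boundary circles to the base point.

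Let $\kappa:D_0\to\Om$ extend the loop $m\gamma$. By adjunction on thickenings, $(F,m\psi)$ and $(D_0,\kappa)$ define two maps $S^1\times D^2\to X$ which agree on the boundary. Since $X$ is 2-connected, they differ by one element of $\pi_3X=\pi_2\Om$. We change $\kappa$ by this element, so that \emph{the two maps are homotopic relative to the boundary.}

\emph{Second step: an equivariant lifting.} Let $q$ be the order of $h$. Set
$$Y=(BG)^q\cup e,\qquad Y'=\Om^q\cup e,$$
where the 2-cell $e$ is attached along the diagonal loop $(\gamma,\dots,\gamma)$, respectively along its image by $m$. The group $\Z/q$ acts on both spaces, permuting the factors cyclically and fixing $e$ pointwise. Mather's map induces an equivariant map $Y\to Y'$.

On the fixed sets of the subgroup of index $d$, this is the map
$$(BG)^d\cup e\longrightarrow\Om^d\cup e.$$
It is a homology isomorphism, by Mather's theorem and the K\"unneth formula. Its target is simply connected. So is its source: the normal closure of $(\gamma,\dots,\gamma)$ in $G^d$ meets each factor non-trivially, since $G$ has no center, and hence contains each factor, since $G$ is simple. Therefore $Y\to Y'$ is a weak equivalence on all the fixed sets.

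The map $(f,f\circ h,\dots,f\circ h^{q-1}):K_0\to\Om^q\subset Y'$ is equivariant. By the equivariant Whitehead theorem \cite[I.3]{May}, it lifts, up to homotopy relative to $\partial K_0$, to an equivariant map $\tilde f:(K_0,\partial K_0)\to(Y,*)$.

Over the interior of $e$, the map $\tilde f$ is $h$-invariant. By approximating and averaging, we make it smooth over a small disk of regular values. An invariant connection trivializes it over this disk, and we then expand the disk to the whole cell. In this way we get a domain $\Si\times D^2\subset\Int K_0$, with $\Si$ closed, on which $h$ has the form $h|\Si\times id$ and $\tilde f$ is the projection onto $e$. The rest, $K_1=K_0\sm(\Si\times\Int D^2)$, is mapped into $(BG)^q$.

Compose with the map $Y'\to\Om$ which is the first projection on $\Om^q$ and $\kappa$ on $e$. We find that, after a homotopy relative to $\partial K_0$,
$$f=m\circ\vp_1\ \text{ on }K_1,\qquad f=\kappa\circ pr_2\ \text{ on }\Si\times D^2,$$
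where $\vp_1:K_1\to BG$ is constant on $\partial K_0$ and equals $\gamma\circ pr_2$ on $\Si\times\partial D^2$.

\emph{Third step: insertion of the model.} The mapping torus of $h$ on $\Si\times D^2$ is a domain $V'\subset\Int V$, with a fibration $\pi=(p,pr_2):V'\to S^1\times D^2$. By hypothesis $p$ extends to a Lawson book on $M$. Replace this book on $V'$ by the pullback of the book of the first step. The new part of the binding fibres over a link, so we get a Lawson book $\BB$.

The page $p=0$ of $\BB$ contains $K=K_1\cup\pi^{-1}(F)$. The maps $\vp_1$ and $\psi\circ\pi$ glue to a map $\vp:(K,\partial K)\to(BG,*)$. The two maps $M\to X$ defined by $(K,m\vp)$ and $(K_0,f)$ agree outside $V'$. On $V'$ they are the composites of $\pi$ with the two maps of the first step. Hence $[K,m\vp]=[K_0,f]$, and $\xi$ is homotopic to $\FF_{\BB,\vp}$ by lemma \ref{class}.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{odd}]
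Let $C\times D^2$ be a tubular neighborhood of the given submanifold. Take $V=C\times\{\frac12\le|z|\le1\}$, $p=\arg z$ and $h=id$. The section $K_0$ contains a parallel copy of $C$, so $\xi$ is null-homotopic on its complement. Corollary \ref{extend} and proposition \ref{realize} apply.
\end{proof}

\section{Periodic sections in dimensions 4 and 5}\label{last}

Let $n=\dim M$ be 4 or 5. In this section all homology groups are twisted by the orientation character of $M$. The group $H_1(M;\Z)$ is generated by orientation-preserving loops, as the exact sequence of the orientation cover shows. Set $A=\pi_3X$, and let $\delta\in H_{n-3}(M;A)$ be Poincar\'e dual to the first obstruction to a null-homotopy of $\xi$.

\begin{lemma}\label{dual}
Let $Q\subset M$ be a non-empty compact submanifold, possibly with boundary, such that $\delta$ comes from $H_{n-3}(Q;A)$. If $n=5$, assume also that $Q$ is connected and that $\pi_1Q\to\pi_1M$ is onto. Then $\xi$ is null-homotopic on $M\sm Q$.
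\end{lemma}

\begin{proof}
The obstructions lie in $H^k(M\sm Q;\pi_kX)\cong H_{n-k}(M,Q;\pi_kX)$ for $k\ge3$. The first one is the image of $\delta$, which is zero. The other groups vanish.
\end{proof}

\begin{proof}[Proof of theorem \ref{five} in dimension 4]
The stated condition means that $M$ has a Lawson book, so it is necessary. Conversely, take such a book. On $D^3$ consider the function $|x|^2-\frac14+ix_3$, modified so as to equal 1 near the boundary, without new zeros and invariantly under the reflection in $x_2=0$. With this function, construction \ref{add} adds to the binding a torus or a Klein bottle which contains a loop parallel to any given closed transversal. In particular we may assume that the binding is non-empty. Then the pages are connected, and every loop, once enough meridians have been added to it, is homotopic to a closed transversal.

By universal coefficients, $\delta$ comes from a finite disjoint union of loops. Indeed, orientation-preserving loops account for $H_1(M;\Z)\otimes A$, and one orientation-reversing loop, if there is any, accounts for ${\rm Tor}(H_0(M;\Z),A)$. So we may assume that $\delta$ comes from the binding $B$. By lemma \ref{dual}, proposition \ref{realize} applies to $V=B\times\{\frac12\le|z|\le1\}$ with $p=\arg z$.
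\end{proof}

Now let $n=5$. When $M$ is not spin, its 2-cycles need not lie in submanifolds of codimension 2 with trivial normal bundle, so theorem \ref{odd} is not enough. We first concentrate this defect at finitely many points.

\begin{lemma}\label{spine}
There are a compact 3-dimensional submanifold $C\subset M$ and a connected 2-complex $Z\subset\Int C$ with the following properties.
\begin{enumerate}
\item The class $\delta$ comes from $Z$, and $\pi_1Z\to\pi_1M$ is onto.
\item The normal bundle of $C$ is a Hermitian line bundle, with a unit section $\sigma$ defined outside finitely many arcs. Each arc is the axis $\{0\}\times I$ of a handle $D^2\times I\subset C$ which meets $Z$ in $D^2\times\{0\}$. In some trivialization over this handle, $\sigma(y,s)=y/|y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\delta$ has coefficients in a finitely generated subgroup of $A$. So it is a sum of images of classes with coefficients in cyclic groups $\Z/k$, $k\ge0$. Such a class is the reduction of an integral chain whose boundary is $k$ times a 1-cycle. By adding $k$ times another chain, we arrange that this cycle is an embedded orientation-preserving loop.

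Thicken the loop to a solid torus $H\subset M$ with framed normal bundle. The class is then carried by $H\cup S$, where $S$ is a compact surface bounded by $k$ parallel longitudes of $\partial H$, and leaving $H$ radially. Since $2+2<5$, we may assume that $S$ is embedded, that it meets $H$ only along $\partial S$, and that the sets $H\cup S$ of the different summands are disjoint.

Along $\partial S$, the framing of $H$ is an orthonormal 2-frame in the normal bundle of $S$, which has rank 3. The space of 2-frames in $\R^3$ is $SO(3)$. It is connected, and its fundamental group is generated by one turn of a frame in its own plane. Hence the frame extends to $S$ minus finitely many points, around each of which it makes one such turn. Thicken $S$ in the direction orthogonal to the frame, and let $C$ be the union of these thickenings and of the solid tori. Let $Z$ be the union of the cores and of the surfaces, extended radially to the cores. Take for $\sigma$ the first vector of the frame.

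Finally, add arcs to $Z$, and the corresponding 1-handles to $C$, until $Z$ is connected and (1) holds. The frame extends along these arcs, since the space of 2-frames in $\R^4$ is connected.
\end{proof}

\begin{prop}\label{section5}
The inclusion $Z\subset M$ is homotopic to a map into a periodic section.
\end{prop}

\begin{proof}
Identify the normal bundle of $C$ with a tubular neighborhood, and let $S^1$ act on it by rotations. Let $E$ be the unit circle bundle over $Z$. Where $\sigma$ is defined, let $p:E\to S^1$ be twice the angle with $\sigma$. Then $p\circ\sigma=0$ and
\begin{equation}\label{weight}
p(t\cdot x)=p(x)+2t.
\end{equation}
The function $p$ is undefined on finitely many orbits. We treat each of them by a connected sum with a 5-sphere carrying another action.

\emph{First step: a ball in $M$.} Over the handle $D^2\times I$, use the coordinates $(y,s)$ and the normal coordinate $v\in\CC$. Near the bad orbit $\{y=s=0,\ |v|=1\}$, set
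$$x=v/|v|,\qquad\zeta=|v|-1+is.$$
In the coordinates $(x,y,\zeta)$, the action rotates $x$ only, $E$ is $\{\zeta=0\}$, and $p=2\arg(x\bar y)$. For a small $\ep>0$, let
$$U=\{|y|^2+|\zeta|^2\le\ep^2\}\cong S^1\times D^4.$$
The image of $\sigma|Z$ meets $\partial U$ in the circle $\ell=\{\zeta=0,\ y=\ep x\}$.

The orbit $o=\{y=0,\ \zeta=-\ep\}$ bounds the disk $\{y=s=0,\ |v|\le1-\ep\}$, which misses $E$. A thin neighborhood of this disk is a 2-handle attached to $U$ along $o$ with the product framing. Its union with $U$ is a 5-ball $\beta$.

\emph{Second step: the same ball in $S^5$.} Let $S^1$ act on $S^5\subset\CC^3$ by
$$t\cdot(z_1,z_2,z_3)=(e^{2it}z_1,\ e^{it}z_2,\ z_3),$$
and set $p=\arg z_1$, which satisfies \eqref{weight}. Near the orbit $z_1=z_3=0$, take the coordinates
$$x=z_2/|z_2|,\qquad y=z_3,\qquad\zeta=z_1\bar x^2-\bar y^2.$$
They give an equivariant copy of $U$ in $S^5$. On $\{\zeta=0\}$ we have $z_1=x^2\bar y^2$, so the two definitions of $p$ agree there.

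In the hemisphere of the real points $(a,b,c)\in S^5$ with $b\ge0$, the tube $U$ is the small disk $c^2+(a-c^2)^2\le\ep^2$. Choose two embedded arcs which leave this disk transversely and do not meet it again:
\begin{itemize}
\item the first goes from the point with $(a,c)=(\ep^2,\ep)$ to $(1,0,0)$, and has $a,b,c>0$ except at its end;
\item the second goes from the point with $(a,c)=(-\ep,0)$ to $(0,0,1)$; it has $a\le0$, it has $b>0$ except at its end, and it has $a=0$ near its end.
\end{itemize}
Letting $(a,b,c)$ run along the first arc, respectively the second, and letting $t$ run along $S^1$, we get two disks
$$\Delta_1=\{(a,\ be^{it},\ ce^{it})\},\qquad\Delta_2=\{(ae^{2it},\ be^{it},\ c)\}.$$
The disk $\Delta_1$ is bounded by $\ell$ and lies in $\{p=0\}$. The disk $\Delta_2$ is smoothly embedded, invariant, and bounded by $o$. The invariant function $z_1\bar z_2^2z_3^2$ is positive on $\Delta_1$ except at $(1,0,0)$, and non-positive on $\Delta_2$. Since $\Delta_2$ misses the orbit of $(1,0,0)$, it is disjoint from $S^1\cdot\Delta_1$.

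At the center of $\Delta_2$, the normal representation is the sum of the representation of weight 2 and of a trivial line. So the invariant framing along $o$, which is the product framing, differs by two turns from a framing of $\Delta_2$. As $\pi_1SO(3)=\Z/2$, it extends over $\Delta_2$. Hence the embedding of $U$ in $S^5$ extends to an embedding of $\beta$, whose 2-handle is a thin neighborhood of $\Delta_2$, disjoint from $S^1\cdot\Delta_1$.

\emph{Third step: gluing.} For each bad orbit, remove $\Int\beta$ from $M$ and from a copy of $S^5$, and glue along $\partial\beta$, using invariant collars near the torus $E\cap\partial U$. This is a connected sum with $S^5$. So the result is diffeomorphic to $M$, by the identity outside small neighborhoods of the balls.

Let $E'$ be the union of the part of $E$ outside the tubes $U$ and of the copies of $S^1\cdot\Delta_1$. It is compact and misses the 2-handles. Therefore the two actions glue to a smooth action on an invariant neighborhood of $E'$. The two functions $p$ glue to a continuous function on all of $E'$ which satisfies \eqref{weight}.

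Define $j:Z\to E'$ as $\sigma$ outside the disks $\{|y|\le\ep\}$, and by the disks $\Delta_1$ on them. Then $p\circ j=0$. Each of these disks is mapped into the corresponding contractible set $D^2\times I\times\CC$. So $j$ is homotopic in $M$ to the inclusion.

Extend $e^{ip}$ to a complex function near $E'$, approximate it by a smooth one, and average against $e^{-2it}$. The argument of the result is a smooth function, close to $p$ on $E'$, which satisfies \eqref{weight} on a compact invariant domain $V$ containing $E'$. It presents $V$ as the mapping torus of the action of $\pi\in S^1$ on its zero level $K_0$. So $K_0$ is a periodic section, and a small move along the orbits takes $j$ into $K_0$.
\end{proof}

The component of $K_0$ which contains $j(Z)$ satisfies the hypotheses of lemma \ref{dual}. Hence $\xi$ is null-homotopic on $M\sm K_0$. By corollary \ref{extend}, the fibration of $\partial V$ extends to a Lawson book on $M\sm\Int V$. Proposition \ref{realize} now gives theorem \ref{five} in dimension 5.

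\end{document}
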